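\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\renewcommand\S{\mathcal{S}}
\newcommand\M{\mathfrak{M}}
\newcommand\NN{\mathfrak{N}}
\newcommand\V{\mathcal{V}}
\newcommand\W{\mathcal{W}}
\newcommand\Lloc{L^1_{\mathrm{loc}}}
\newcommand\cond[1]{[\mathrm{#1}]}

\begin{document}

\title[Inclusions between Gelfand-Shilov spaces]{A short proof of the characterization of inclusions between Gelfand-Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debrouwere, Neyt, and Vindas showed that an inclusion between two Gelfand-Shilov type spaces is equivalent to growth relations between their weight sequence systems and between their weight function systems. We give a short self-contained proof, which applies one closed graph estimate to the translates and modulations of a single non-zero function. The argument also needs fewer hypotheses. In particular, the weight sequence system of the larger space may be arbitrary.
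\end{abstract}

\maketitle

\section{Introduction}

Deciding from the weights whether one class of ultradifferentiable functions contains another is a classical problem; see \cite{Mandelbrojt}, and \cite{RS} for weight matrices. For Fourier invariant spaces of Gelfand-Shilov type \cite{GS}, it was treated by Boiti, Jornet, Oliaro, and Schindl \cite{BJOS-inc,BJOS-lc}. Debrouwere, Neyt, and Vindas \cite[Theorem 3.3]{DNV} then solved it for a large family of spaces in which regularity and decay are prescribed independently and are measured in a solid translation-invariant Banach function space. Schindl \cite{Schindl} has since studied the analogous question for weighted $L^p$-spaces.

The purpose of this note is to give a simpler proof of the theorem of Debrouwere, Neyt, and Vindas. Their proof, the only earlier one known to us, transfers the given inclusion to weighted sequence spaces and to spaces of periodic functions. The transfer requires an interpolating window, a partition of unity, a parametrix, and a study of polynomial multipliers.

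We stay in the original spaces and fix any non-zero element $f$ of the smaller one. The inclusion gives a norm estimate. Applied to the translates of $f$, this estimate compares the weight functions. Applied to the modulations $e^{i\xi\cdot x}f(x)$, it compares the weight sequences. The key observation for the second step is that
\[
e^{-i\xi\cdot x}\,\partial^\alpha\big(e^{i\xi\cdot x}f(x)\big)
\]
is a polynomial in $\xi$ with leading term $(i\xi)^\alpha f(x)$. A single Fourier coefficient isolates this term at the cost of a factor $2^{|\alpha|}$, so the lower order terms never have to be dominated by it.

The individual tools are known. The closed graph step is used in \cite[Propositions 4.2 and 4.8]{DNV}, where it is applied in the auxiliary spaces and tested on unit sequences and on exponentials. Testing an embedding on translates and modulations is a standard device in time-frequency analysis; see \cite{PT} for the corresponding embedding theorem for modulation spaces. Our extraction of the leading term is a classical proof of Chebyshev's bound for the leading coefficient of a polynomial (cf.\ \cite{Rivlin}). What is new is that together they make the transfer unnecessary.

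The general result is Theorem \ref{t:main}. Here are two special cases, in notation explained in Sections \ref{s:prel} and \ref{s:main}. Square brackets stand for either the Beurling case $(\,)$ or the Roumieu case $\{\,\}$. The first result is \cite[Theorem 1.1]{DNV}.

\begin{theorem}\label{t:GS}
Let $1\le p\le\infty$ and let $M,N,A,B$ be isotropic weight sequences, with $M$ and $A$ log-convex. If $\S^{[M]}_{[A],p}\neq\{0\}$, then the following are equivalent:
\begin{itemize}
\item[(i)] $M\preceq N$ and $A\preceq B$.
\item[(ii)] $\S^{[M]}_{[A],p}$ is a subset of $\S^{[N]}_{[B],p}$.
\item[(iii)] $\S^{[M]}_{[A],p}$ is continuously included in $\S^{[N]}_{[B],p}$.
\end{itemize}
\end{theorem}

The second concerns Beurling-Bj\"orck spaces.

\begin{theorem}\label{t:BB}
Let $1\le p\le\infty$ and let $\omega,\sigma$ be Braun-Meise-Taylor weight functions. Let $\eta,\rho:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, with $\eta(2t)=O(\eta(t))$ and $\rho$ unbounded. If $\S^{[\omega]}_{[\eta],p}\neq\{0\}$, then the following are equivalent:
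\begin{itemize}
\item[(i)] $\sigma(t)=O(\omega(t))$ and $\rho(t)=O(\eta(t))$.
\item[(ii)] $\S^{[\omega]}_{[\eta],p}$ is a subset of $\S^{[\sigma]}_{[\rho],p}$.
\item[(iii)] $\S^{[\omega]}_{[\eta],p}$ is continuously included in $\S^{[\sigma]}_{[\rho],p}$.
\end{itemize}
\end{theorem}

The hypothesis $\eta(2t)=O(\eta(t))$ is not printed in \cite[Theorem 1.2]{DNV}, but it is needed there in order to apply \cite[Theorem 3.3]{DNV}. Example \ref{e:counter} shows that it cannot simply be deleted.

Section \ref{s:prel} fixes the terminology, Section \ref{s:main} states the main results, and Section \ref{s:proofs} proves them.

\section{Preliminaries}\label{s:prel}

The setting is that of \cite{DNV}. We write $T_xf(t)=f(t-x)$, $e_\xi(x)=e^{i\xi\cdot x}$, and $U=\{y\in\R^n: |y|<1\}$, and we agree that $0^0=1$. Where the two cases differ, the Beurling version comes first and the Roumieu version follows in parentheses.

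One piece of notation handles most quantifiers. For two families $(a^\lambda)_{\lambda>0}$ and $(b^\lambda)_{\lambda>0}$ of $[0,\infty]$-valued functions on the same set, $a^\bullet\lesssim b^\bullet$ means
\[
\forall\lambda\,\exists\mu\ \ (\forall\mu\,\exists\lambda)\ \ \exists C>0:\quad a^\lambda\le Cb^\mu\ \text{ on the whole set}.
\]
In either case, \emph{the relation $\lesssim$ is transitive}.

\subsection{Banach function spaces}
Throughout, $E$ is a complex Banach space that is continuously included in $\Lloc=\Lloc(\R^n)$. We put $\|h\|_E=\infty$ for $h\in\Lloc\setminus E$ and assume that, for some $C_0>0$ and all $g,h\in\Lloc$ and $x\in\R^n$,
\[
|g|\le|h|\text{ a.e.}\ \Longrightarrow\ \|g\|_E\le\|h\|_E,
\qquad\text{and}\qquad \|T_xh\|_E\le C_0\|h\|_E .
\]
The first property is called \emph{solidity}. Every solid translation-invariant Banach function space of bounded type in the sense of \cite{DNV} qualifies, and in particular $L^p$ does. The further axiom $E*C_c\subseteq E$ of \cite{DNV} will not be used.

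\subsection{Weight function systems}
A \emph{weight function system} is a family $\W=(w^\lambda)_{\lambda>0}$ of continuous functions $w^\lambda:\R^n\to[1,\infty)$ that is non-increasing in $\lambda$. The conditions we need are:
\begin{itemize}
\item[$\cond{wM}$] $w^\bullet(x+y)\lesssim w^\bullet(x)$ for $(x,y)\in\R^n\times U$.
\item[$\cond{M}$] $\forall\lambda\,\exists\mu,\nu$ $(\forall\mu,\nu\,\exists\lambda)$ $\exists C\,\forall x,y\in\R^n$: $w^\lambda(x+y)\le Cw^\mu(x)w^\nu(y)$.
\end{itemize}
The second implies the first. If $\V=(v^\lambda)_{\lambda>0}$ is another system, $\W[\subseteq]\V$ means that $v^\bullet\lesssim w^\bullet$ on $\R^n$.

\subsection{Weight sequence systems}\label{s:wss}
A \emph{weight sequence} is a family $M=(M_\alpha)_{\alpha\in\N^n}$ of positive numbers with $M_0=1$ and $M_\alpha^{1/|\alpha|}\to\infty$. It is \emph{isotropic} if $M_\alpha$ depends only on $|\alpha|$. It is \emph{log-convex} if $\alpha\mapsto\log M_\alpha$ extends to a convex function $F:[0,\infty)^n\to\R$. Its \emph{associated function} $\omega_M$ is given by
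\[
e^{\omega_M(\xi)}=\sup_{\beta\in\N^n}\frac{|\xi^\beta|}{M_\beta},\qquad \xi\in\R^n .
\]
Clearly $\omega_M(t\xi)\le\omega_M(\xi)$ for $|t|\le1$. The next lemma is the usual inversion formula; see \cite[Proposition 3.2]{Komatsu} for $n=1$ and \cite[Section 5]{BJOS-lc} in general. We include a proof.

\begin{lemma}\label{l:convex}
If $M$ is log-convex, then for each $\alpha\in\N^n$ there is $\xi\in\R^n$ with $|\xi^\alpha|=M_\alpha e^{\omega_M(\xi)}$.
\end{lemma}

\begin{proof}
The point $\alpha$ lies in the relative interior of the face $\Gamma=\{y\in[0,\infty)^n: y_j=0\text{ whenever }\alpha_j=0\}$. Hence there is $s\in\R^n$ with $F(y)\ge F(\alpha)+s\cdot(y-\alpha)$ for $y\in\Gamma$. Put $\xi_j=e^{s_j}$ if $\alpha_j>0$, and $\xi_j=0$ otherwise. For $\beta\in\N^n$ we then have $\xi^\beta/M_\beta\le\xi^\alpha/M_\alpha$ if $\beta\in\Gamma$, and $\xi^\beta=0$ if not.
\end{proof}

A \emph{weight sequence system} is a family $\M=(M^\lambda)_{\lambda>0}$ of weight sequences that is non-decreasing in $\lambda$. It is log-convex if all its members are. We use two conditions:
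\begin{itemize}
\item[$\cond{L}$] $\forall R>0$ $\forall\lambda\,\exists\mu$ $(\forall\mu\,\exists\lambda)$ $\exists C\,\forall\alpha$: $R^{|\alpha|}M^\mu_\alpha\le CM^\lambda_\alpha$.
\item[$\cond{I}$] $\forall\lambda\,\exists\mu,\nu$ $(\forall\mu,\nu\,\exists\lambda)$ $\exists C,H\,\forall\alpha,\beta$: $M^\mu_\alpha M^\nu_\beta\le CH^{|\alpha+\beta|}M^\lambda_{\alpha+\beta}$.
\end{itemize}
If both hold, apply $\cond{L}$ with $R=2H$ to the two factors on the left of $\cond{I}$ (to the right-hand side of $\cond{I}$). This gives
\begin{equation}\label{eq:LI}
\forall\lambda\,\exists\mu,\nu\ \ (\forall\mu,\nu\,\exists\lambda)\ \ \exists C\,\forall\alpha,\beta:\quad M^\mu_\alpha M^\nu_\beta\le C2^{-|\alpha+\beta|}M^\lambda_{\alpha+\beta}.
\end{equation}
If $\NN=(N^\lambda)_{\lambda>0}$ is another system, $\M[\subseteq]\NN$ means
\[
\forall\lambda\,\exists\mu\ \ (\forall\mu\,\exists\lambda)\ \ \exists C\,\forall\alpha:\quad M^\mu_\alpha\le CN^\lambda_\alpha .
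\]
Thus $\M[\subseteq]\NN$ says that $1/N^\bullet_\alpha\lesssim1/M^\bullet_\alpha$, and $\cond{L}$ says that $R^{|\alpha|}/M^\bullet_\alpha\lesssim1/M^\bullet_\alpha$ for each $R>0$.

The remaining notation is needed only for the special cases. For weight sequences, $M\preceq N$ means that $M_\alpha\le CH^{|\alpha|}N_\alpha$ for some $C,H>0$ and all $\alpha$. For a weight sequence $M$ and a continuous non-decreasing $\eta:[0,\infty)\to[0,\infty)$, set
\[
\M_M=\big((\lambda^{|\alpha|}M_\alpha)_\alpha\big)_{\lambda>0},\qquad
\W_M=\big(e^{\omega_M(\cdot/\lambda)}\big)_{\lambda>0},\qquad
\W_\eta=\big(e^{\eta(|\cdot|)/\lambda}\big)_{\lambda>0}.
\]
A \emph{Braun-Meise-Taylor weight function} \cite{BMT} is a continuous non-decreasing $\omega:[0,\infty)\to[0,\infty)$ such that $\omega=0$ on $[0,1]$, $\omega(2t)=O(\omega(t))$, $\log t=o(\omega(t))$, and $\phi(x)=\omega(e^x)$ is convex. With $\phi^*(y)=\sup_{x\ge0}(xy-\phi(x))$, let $\M_\omega$ consist of the sequences $M^\lambda_\alpha=e^{\phi^*(\lambda|\alpha|)/\lambda}$. This is a log-convex system satisfying $\cond{L}$, and for two such functions $\M_\omega[\subseteq]\M_\sigma$ is equivalent to $\sigma(t)=O(\omega(t))$; see \cite[Corollary 5.15 and the proof of Corollary 5.17]{RS}.

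\section{Statement of the main results}\label{s:main}

For a weight sequence $M$, a continuous $w:\R^n\to[1,\infty)$, and $g\in C^\infty(\R^n)$, put
\[
\|g\|_{E^M_w}=\sup_{\alpha\in\N^n}\frac{\|g^{(\alpha)}w\|_E}{M_\alpha}\in[0,\infty].
\]
The functions for which this is finite form a Banach space $E^M_w$, continuously included in $\Lloc$. (All derivatives of a Cauchy sequence converge in $\Lloc$, so its limit is smooth by Sobolev's theorem, and completeness follows from that of $E$.) The spaces to be compared are the Fr\'echet spaces and $(LB)$-spaces
\[
E^{(\M)}_{(\W)}=\varprojlim_{\lambda\to0^+}E^{M^\lambda}_{w^\lambda},\qquad
E^{\{\M\}}_{\{\W\}}=\varinjlim_{\lambda\to\infty}E^{M^\lambda}_{w^\lambda}.
\]
Those of the introduction are $\S^{[M]}_{[A],p}=(L^p)^{[\M_M]}_{[\W_A]}$ and $\S^{[\omega]}_{[\eta],p}=(L^p)^{[\M_\omega]}_{[\W_\eta]}$.

Let $\M,\NN$ be weight sequence systems and $\W,\V$ weight function systems. By solidity, $\M[\subseteq]\NN$ and $\W[\subseteq]\V$ together imply that $E^{[\M]}_{[\W]}$ is continuously included in $E^{[\NN]}_{[\V]}$. The converse has two independent halves.

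\begin{theorem}\label{t:W}
Let $\W$ satisfy $\cond{M}$ and let $\V$ satisfy $\cond{wM}$. If $\{0\}\neq E^{[\M]}_{[\W]}\subseteq E^{[\NN]}_{[\V]}$, then $\W[\subseteq]\V$.
\end{theorem}

\begin{theorem}\label{t:M}
Let $\M$ be log-convex and satisfy $\cond{L}$ and $\cond{I}$. If $\{0\}\neq E^{[\M]}_{[\W]}\subseteq E^{[\NN]}_{[\V]}$, then $\M[\subseteq]\NN$.
\end{theorem}

Combining them gives the characterization.

\begin{theorem}\label{t:main}
Let $\M$ be log-convex and satisfy $\cond{L}$ and $\cond{I}$, let $\W$ satisfy $\cond{M}$, and let $\V$ satisfy $\cond{wM}$. If $E^{[\M]}_{[\W]}\neq\{0\}$, then for every $\NN$ the following are equivalent:
\begin{itemize}
\item[(i)] $\M[\subseteq]\NN$ and $\W[\subseteq]\V$.
\item[(ii)] $E^{[\M]}_{[\W]}$ is a subset of $E^{[\NN]}_{[\V]}$.
\item[(iii)] $E^{[\M]}_{[\W]}$ is continuously included in $E^{[\NN]}_{[\V]}$.
\end{itemize}
\end{theorem}

\begin{remark}
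These three results contain Theorems 3.1, 3.2, and 3.3 of \cite{DNV}, respectively. The statements there have additional hypotheses, some involving a weak form $\cond{wI}$ of $\cond{I}$. The first also assumes $\cond{L}$ and $\cond{wI}$ for $\M$, and $\cond{L}$ for $\NN$. The second also assumes $\cond{L}$ and $\cond{wI}$ for $\NN$, and $\cond{wM}$ for $\W$ and $\V$. The third also assumes $\cond{L}$ and $\cond{wI}$ for $\NN$. For the spaces of \cite{BJOS-inc,BJOS-lc}, see Remark \ref{r:joint}.
\end{remark}

\section{Proofs of the main results}\label{s:proofs}

Abbreviate
\[
X^\lambda=E^{M^\lambda}_{w^\lambda},\qquad X=E^{[\M]}_{[\W]},\qquad Y^\lambda=E^{N^\lambda}_{v^\lambda},\qquad Y=E^{[\NN]}_{[\V]},
\]
and assume that $\{0\}\ne X\subseteq Y$. Both proofs start from the following standard estimate. Its Roumieu half is a case of Grothendieck's factorization theorem.

\begin{lemma}\label{l:cg}
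We have $\|g\|_{Y^\bullet}\lesssim\|g\|_{X^\bullet}$ for $g\in X$.
\end{lemma}

\begin{proof}
In the Beurling case, each inclusion $X\to Y^\lambda$ has closed graph, since both spaces embed continuously in $\Lloc$. It is therefore continuous, which is the claim.

In the Roumieu case, fix $\mu$. By Baire's theorem, $X^\mu\cap Y^k$ is non-meagre in $X^\mu$ for some integer $k\geq 1$. This intersection is a Banach space under the sum of the two norms, and a bounded operator between Banach spaces with non-meagre range is onto and open \cite[Theorem 2.11]{Rudin}. Hence $\|g\|_{Y^k}\le C\|g\|_{X^\mu}$ for $g\in X^\mu$. For other $g$ the right-hand side is infinite.
\end{proof}

We also fix how parameters are chosen. The inequalities in $\cond{M}$ and \eqref{eq:LI} remain true when $\nu$ is decreased or $\lambda$ is increased. So, given $f\in X$, for every $\lambda$ we can find $\mu,\nu$ (for every $\mu$ we can find $\lambda,\nu$) such that the inequality in question holds and, in addition,
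\begin{equation}\label{eq:nu}
\nu\le\lambda,\qquad f\in X^\nu .
\end{equation}

\subsection{Proof of Theorem \ref{t:W}}
Let $f\in X$ and choose $\lambda,\mu,\nu$ as in $\cond{M}$ and \eqref{eq:nu}. Then $|T_xf^{(\alpha)}|\,w^\lambda\le Cw^\mu(x)\,|T_x(f^{(\alpha)}w^\nu)|$ for all $x$ and $\alpha$, so
\[
\|T_xf\|_{X^\lambda}\le CC_0\|f\|_{X^\nu}\,w^\mu(x),\qquad x\in\R^n .
\]
In particular, $X$ is translation-invariant, and we may fix $f\in X$ with $f(0)\ne0$.

Put $u^\lambda(x)=\inf_{y\in U}v^\lambda(x+y)$. Since $u^\lambda(x)1_U|f|\le|T_{-x}(v^\lambda T_xf)|$, we have
\[
u^\lambda(x)\,\|1_Uf\|_E\le C_0\|T_xf\|_{Y^\lambda},
\]
where $\|1_Uf\|_E>0$. Lemma \ref{l:cg} links these two estimates:
\begin{equation}\label{eq:chain}
u^\bullet(x)\lesssim\|T_xf\|_{Y^\bullet}\lesssim\|T_xf\|_{X^\bullet}\lesssim w^\bullet(x),\qquad x\in\R^n.
\end{equation}
Finally, writing $x=(x+y)-y$ in $\cond{wM}$ for $\V$ gives $v^\bullet\lesssim u^\bullet$. Hence $v^\bullet\lesssim w^\bullet$. \qed

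\subsection{Proof of Theorem \ref{t:M}}
Fix $f\in X\setminus\{0\}$. By Leibniz' rule,
\[
(e_\xi f)^{(\alpha)}=e_\xi P_\alpha(\xi),\qquad\text{where}\quad
P_\alpha(\xi)=\sum_{\beta\le\alpha}\binom\alpha\beta(i\xi)^\beta f^{(\alpha-\beta)}\in E .
\]
Choose $\lambda,\mu,\nu$ as in \eqref{eq:LI} and \eqref{eq:nu}. Using $|\xi^\beta|\le M^\mu_\beta e^{\omega_{M^\mu}(\xi)}$ and $w^\lambda\le w^\nu$, we get
\begin{equation}\label{eq:upper}
\begin{split}
\|P_\alpha(\xi)w^\lambda\|_E
&\le e^{\omega_{M^\mu}(\xi)}\|f\|_{X^\nu}\sum_{\beta\le\alpha}\binom\alpha\beta M^\mu_\beta M^\nu_{\alpha-\beta}\\
&\le Ce^{\omega_{M^\mu}(\xi)}\|f\|_{X^\nu}M^\lambda_\alpha .
\end{split}
\end{equation}
Thus $e_\xi f\in X$, and Lemma \ref{l:cg} yields
\[
\|e_\xi f\|_{Y^\bullet}\lesssim\|e_\xi f\|_{X^\bullet}\lesssim e^{\omega_{M^\bullet}(\xi)},\qquad\xi\in\R^n .
\]
As $v^\lambda\ge1$, it follows that for every $\lambda$ there is $\mu$ (for every $\mu$ there is $\lambda$) and a constant $C$ with
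\begin{equation}\label{eq:P}
\|P_\alpha(\xi)\|_E\le CN^\lambda_\alpha e^{\omega_{M^\mu}(\xi)},\qquad \alpha\in\N^n,\ \xi\in\R^n .
\end{equation}

Now fix $\alpha$ and let $q=|\alpha|$. The map $t\mapsto P_\alpha(t\xi)$ is a polynomial of degree at most $q$ with coefficients in $E$, and its coefficient of $t^q$ is $(i\xi)^\alpha f$. The $q$th Fourier coefficient of $\cos^k\theta$ is $0$ for $k<q$ and $2^{-q}$ for $k=q$. Therefore
\[
2^{-q}(i\xi)^\alpha f=\frac1{2\pi}\int_0^{2\pi}P_\alpha(\xi\cos\theta)\,e^{-iq\theta}\,d\theta ,
\]
an integral in a finite-dimensional subspace of $E$. From \eqref{eq:P} and $\omega_{M^\mu}(\xi\cos\theta)\le\omega_{M^\mu}(\xi)$ we obtain
\[
2^{-|\alpha|}\,|\xi^\alpha|\,\|f\|_E\le CN^\lambda_\alpha e^{\omega_{M^\mu}(\xi)} .
\]
Taking $\xi$ from Lemma \ref{l:convex}, applied to $M^\mu$ and $\alpha$, gives $\|f\|_E\,M^\mu_\alpha\le C2^{|\alpha|}N^\lambda_\alpha$, with $C$ independent of $\alpha$. Together with $\cond{L}$ for $\M$, this shows that
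\[
1/N^\bullet_\alpha\lesssim2^{|\alpha|}/M^\bullet_\alpha\lesssim1/M^\bullet_\alpha ,
\]
that is, $\M[\subseteq]\NN$. \qed

\medskip
This completes the proof of Theorem \ref{t:main}.

\begin{remark}\label{r:joint}
Define $E_{[\M]}$ like $X$, but from the norms $\sup_{\alpha,\gamma}\|x^\gamma g^{(\alpha)}\|_E/M^\lambda_{\alpha+\gamma}$. For $E=L^\infty$ and under $\cond{L}$, these are the spaces of \cite{BJOS-inc,BJOS-lc}. The last proof applies to them too. Lemma \ref{l:cg} is unchanged. In \eqref{eq:upper} one replaces $w^\lambda$, $M^\nu_{\alpha-\beta}$, $M^\lambda_\alpha$ by $x^\gamma$, $M^\nu_{\alpha-\beta+\gamma}$, $M^\lambda_{\alpha+\gamma}$, and \eqref{eq:P} is the case $\gamma=0$ of the resulting bound. So, if $\M$ is log-convex, satisfies $\cond{L}$ and $\cond{I}$, and $E_{[\M]}\ne\{0\}$, then $E_{[\M]}\subseteq E_{[\NN]}$ if and only if $\M[\subseteq]\NN$. In \cite[Remark 3.4]{DNV} this is obtained when $\NN$ satisfies $\cond{L}$, $\cond{wI}$, and a moderate growth condition.
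\end{remark}

\subsection{Proofs of Theorems \ref{t:GS} and \ref{t:BB}}
An isotropic log-convex weight sequence satisfies $M_\alpha M_\beta\le M_{\alpha+\beta}$, because $q\mapsto\log M_q$ is convex and vanishes at $0$. Hence every system of such sequences satisfies $\cond{I}$.

\begin{proof}[Proof of Theorem \ref{t:GS}]
The system $\M_M$ is log-convex and satisfies $\cond{L}$ and $\cond{I}$. Since $A$ is isotropic, $\omega_A(x)$ is a non-negative non-decreasing function of $\max_j|x_j|$. So $\omega_A(x+y)\le\omega_A(2x)+\omega_A(2y)$, and $\W_A$ satisfies $\cond{M}$. The same holds for $\W_B$, and Theorem \ref{t:main} applies.

The relation $\M_M[\subseteq]\M_N$ is a restatement of $M\preceq N$. The relation $\W_A[\subseteq]\W_B$ says that $e^{\omega_B(x)}\le Ce^{\omega_A(Hx)}$ for some $C,H>0$ and all $x$. This clearly follows from $A\preceq B$. Conversely, it gives $|x^\alpha|\le CB_\alpha e^{\omega_A(Hx)}$, and choosing $Hx=\xi$ as in Lemma \ref{l:convex} yields $A_\alpha\le CH^{|\alpha|}B_\alpha$.
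\end{proof}

\begin{proof}[Proof of Theorem \ref{t:BB}]
Condition (i) gives $\M_\omega[\subseteq]\M_\sigma$ and $\W_\eta[\subseteq]\W_\rho$, hence (iii) and (ii). Assume (ii). Theorem \ref{t:M} gives $\M_\omega[\subseteq]\M_\sigma$, so $\sigma(t)=O(\omega(t))$. Next, for some $K$ we have
\[
\eta(|x+y|)\le\eta\big(2\max\{|x|,|y|\}\big)\le K\big(\eta(|x|)+\eta(|y|)+1\big),
\]
so $\W_\eta$ satisfies $\cond{M}$. This is all that was used to prove \eqref{eq:chain}, which now gives $\rho(t-1)=O(\eta(t)+1)$. As $\rho$ is unbounded, so is $\eta$, and $\rho(t)=O(\eta(t+1))=O(\eta(t))$.
\end{proof}

\begin{example}\label{e:counter}
Theorem \ref{t:BB} fails if the condition $\eta(2t)=O(\eta(t))$ is omitted. Take $n=1$, $p=\infty$, and $\omega(t)=\sigma(t)=\max\{\sqrt t-1,0\}$. For every $\eta$, the space $\S^{[\omega]}_{[\eta],\infty}$ contains the compactly supported Gevrey functions of order $3/2$, so it is non-trivial.

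For $k\ge2$ let $\varepsilon_k=\frac12e^{-(k!)^2}$. Let $\eta$ rise linearly from $(k-1)!$ to $k!$ on $[k-\varepsilon_k,k]$, and let $\rho$ do so on $[k-2\varepsilon_k,k-\varepsilon_k]$. Both functions are continuous and are locally constant elsewhere. Then $\rho/\eta=k$ at $k-\varepsilon_k$, so (i) fails.

To see that (ii) holds, let $\|g\|_{X^\lambda}\le1$. Convexity of $\phi^*$ gives $M^\lambda_{q+1}\le M^{2\lambda}_qM^{2\lambda}_1$. For $k-2\varepsilon_k\le|x|\le k$, the mean value inequality between $x$ and $\pm k$ therefore yields
\[
|g^{(q)}(x)|\le M^\lambda_qe^{-k!/\lambda}+e^{-(k!)^2}M^\lambda_{q+1}\le C_\lambda M^{2\lambda}_qe^{-\rho(|x|)/\lambda}.
\]
For all other $x$ we have $\rho(|x|)=\eta(|x|)$. Hence $X^\lambda\subseteq Y^{2\lambda}$ for every $\lambda$, which gives (ii) in both the Beurling and the Roumieu case.
\end{example}

\end{document}
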